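\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}

\begin{document}
\title{Sampling from Sliding Windows with the Fewest Stored Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a timestamp-based sliding window, elements arrive at an arbitrary rate and expire after a fixed time. Braverman, Ostrovsky and Zaniolo showed how to maintain an exactly uniform sample of $k$ elements from a window of size at most $n$ with $O(k\log n)$ memory in the worst case. Priority sampling stores $k(1+H_n-H_k)$ elements on average, where $H_n$ is the harmonic number, but it may store the whole window. How much does a worst-case guarantee really cost?

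We show that it costs only a rounding. For $n\ge16k$, the least number of stored elements that suffices in the worst case is \emph{exactly} $\lceil k(1+H_n-H_k)\rceil$ without replacement, and exactly $\lceil\sum_{j\le n}(1-(1-1/j)^k)\rceil$ with replacement. For one sample it is $\lceil H_n\rceil$, for every $n$. Some condition on $n/k$ is necessary, since $2k$ elements are needed without replacement when $n=2k$. When no bound on the window is given, we store $(1+o(1))\,k\ln(m/k)$ elements in the worst case, where $m$ is the current window size and $m/k\to\infty$. The leading constant is optimal.
\end{abstract}

\section{Introduction}

A \emph{data stream} is a sequence of elements that an algorithm sees once, in order of arrival. In a \emph{timestamp-based window}, an element that arrives at integer time $T$ is \emph{active} at time $t\ge T$ if $t-T<t_0$, and is \emph{expired} afterwards. Any number of elements may arrive together. Hence the number $m$ of active elements varies, and an algorithm with small memory does not know it exactly.

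A \emph{$k$-sample with replacement} consists of $k$ independent uniform active elements. A \emph{$k$-sample without replacement} is a uniform set of $\min(k,m)$ active elements. For every fixed stream, and whenever $m\ge1$, an algorithm must output a sample with exactly this distribution. It may never fail.

We measure the memory kept between steps. Elements can be large, as packets or feature vectors are, so we count \emph{stored elements} separately from \emph{auxiliary words}, each of which holds an index or a timestamp. Algorithms may toss coins of any prescribed bias.

\subsection{Questions posed and our results}

Let $\opt(n,k)$ be the least $B$ such that some algorithm never stores more than $B$ elements on streams that never have more than $n$ active elements. We assume $t_0\ge n$; only the lower bounds use this. We ask for the value of $\opt(n,k)$. The natural benchmark is
\[
M=\sum_{j=1}^n p_j,\qquad
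p_j=\begin{cases}\min(1,k/j)&\text{without replacement},\\ 1-(1-1/j)^k&\text{with replacement}.\end{cases}
\]
Here $p_j$ is the probability that a $k$-sample from $j$ elements contains a given one. For $n\ge k$ we have $M=k\ln(n/k)+O(k)$ in both cases, and $M=k(1+H_n-H_k)$ without replacement.

\subsubsection{Earlier bounds for timestamp-based windows}

Babcock, Datar and Motwani \cite{BDM} introduced priority sampling. It keeps the $j$-th most recent element with probability $p_j$, so it stores $M$ elements in expectation and $n$ in the worst case. Gemulla and Lehner \cite{GL} proved that this expected size is optimal in order of magnitude. They also gave a bounded-space scheme, whose sample size is random.

Braverman, Ostrovsky and Zaniolo \cite{BOZ} obtained a fixed sample size together with a worst-case bound of $O(k\log n)$ words. For each sample they keep between about $\log_2n$ and $2\log_2n$ buckets, each holding at least one element. Hu, Qiao and Tao \cite{HQT} gave matching bounds in external memory. Tao, Hu and Qiao \cite{THQ} combined asymptotically optimal space with constant worst-case update time. These results are tight up to constant factors. To our knowledge, the leading constant of the worst case was unknown even for $k=1$.

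\subsubsection{Our contribution}

We prove three results. Each algorithm uses $O(k\log(2+n/k))$ auxiliary words, with $m$ in place of $n$ in the third.
\begin{enumerate}
\item If $k=1$ or $n\ge16k$, then $\opt(n,k)=\lceil M\rceil$, both with and without replacement (Theorem~\ref{th:exact}). For example, one sample from a window of up to $10^9$ elements needs exactly $22$ stored elements.
\item Without replacement, an explicit eviction rule stores at most $\lceil M\rceil+1$ elements once $n\ge7k$. It is within $0.3k+3$ of the optimum for smaller $n>2k$, and $\opt(n,k)=n$ for $n\le2k$ (Theorem~\ref{th:explicit}).
\item With no bound on the window, as in \cite{BOZ}, we store at most $k\ln(m/k)+O(k+k\sqrt{\ln(m/k)})$ elements whenever $m\ge k$ elements are active (Theorem~\ref{th:free}).
\end{enumerate}

For $k\ge2$ the exact value remains open when $2k<n<16k$ without replacement, and when $n<16k$ with replacement. In the first case we conjecture that it is $\max(2k,\lceil M\rceil)$. Our results concern memory only. We do not bound the time or scratch space of a query and, unlike \cite{BOZ,THQ}, we do not claim that samples from disjoint windows are independent.

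\subsection{The sampling method: high-level ideas}

The $j$-th most recent element must be stored with probability at least $p_j$. To reach $\lceil M\rceil$ we need a random set of \emph{fixed} size with essentially these inclusion probabilities. We use conditional Poisson sampling, and show that a simple eviction rule preserves this distribution as the elements age.

Correct inclusion probabilities do not yet give a sample. We scan the window from old to young, selecting stored elements with suitable probabilities. Each decision changes the conditional distribution of the remaining stored set. After each decision we therefore disregard some elements at random, so as to restore a standard distribution. The main estimate says that the inclusion probabilities remain large enough after any number of selections.

The scan should start at position $m$, which is unknown. However, it is idle until it meets a stored element or a certain coin shows heads. The first heads is distributed like the oldest member of a uniform sample, so an independent sample of \emph{indexes} tells us where to start.

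\subsection{Related work}

Conditional Poisson sampling comes from survey statistics \cite{Hajek,CDL}, and its monotonicity in the sample size goes back to Efron \cite{Efron}. Our eviction rule is a reverse juggling chain. Knutson \cite{Knutson} and Ayyer and Linusson \cite{AL} found product-form stationary distributions for other chains of this kind. Tangwongsan and Tirthapura \cite{TT} describe priority sampling by independent coins of bias $p_j$, as we do in the scan. Using the expiration of an independent sample to realize a probability that depends on the unknown $m$ is an idea of \cite{BOZ}, as is the merging of bucket samples. The bound $\opt\ge M$ is the counting argument behind \cite{GL}. Blank et al.\ \cite{Blank} study sampling under arbitrary expiration times.

\subsection{Roadmap and notations}

The newest element has \emph{age} $1$, so the window consists of the ages $[1,m]$. We identify elements with their ages. Let $p_j(a)$ be $p_j$ with $a$ in place of $k$. Put $b=k$ without replacement and $b=1$ with replacement. Thus $p_j=1$ exactly when $j\le b$.

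For laws of random sets, $\nu'\preceq\nu$ means that there is a coupling of $V'\sim\nu'$ and $V\sim\nu$ with $V'\subseteq V$. To \emph{thin} $V$ from $\nu$ to $\nu'$ is to replace it by a set $V'$ drawn from this coupling given $V$.

Section~\ref{sec:bounded} treats bounded windows, Section~\ref{sec:free} removes the bound, and Section~\ref{sec:app} gives an application. The lemmas are proved in the appendix.

\section{Algorithm for Timestamp-Based Windows of Bounded Size}\label{sec:bounded}

\subsection{Notations}

Let $w=(w_i)_{i\in I}$ be positive weights and let $e_u$ be their $u$-th elementary symmetric polynomial. The \emph{conditional Poisson law} $\CP(u)$ gives each $u$-subset $A\subseteq I$ the probability $w(A)/e_u$, where $w(A)=\prod_{i\in A}w_i$. Let $\pi_i(u)$ be the probability that $i\in A$, and put $\lambda_u=e_{u-1}/e_u$.

When an index $j$ is fixed, a prime marks the same quantities for $I\setminus\{j\}$. Given $j\notin A$, the set $A$ has law $\CP'(u)$. Given $j\in A$, the set $A\setminus\{j\}$ has law $\CP'(u-1)$. For $1\le u<|I|$, the odds of including $j$ are
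\begin{equation}\label{eq:odds}
\frac{\pi_j(u)}{1-\pi_j(u)}=w_j\lambda'_u .
\end{equation}

\begin{lemma}\label{lm:cp}
For $1\le u\le|I|$ we have $\CP(u-1)\preceq\CP(u)$. Moreover, for every $i\in I$,
\begin{equation}\label{eq:rec}
\pi_i(u)=\lambda_uw_i\bigl(1-\pi_i(u-1)\bigr),\qquad
\pi_i(u-1)\le\frac{\lambda_uw_i}{1+\lambda_uw_i}\le\pi_i(u).
\end{equation}
\end{lemma}

\subsection{The stored set}\label{sec:set}

Fix $n'\ge n$, the set of ages $I=[b+1,n']$, non-increasing positive weights on $I$, and an integer $R$ with $1\le R<|I|$. Put $w_{n'+1}=0$. We store the $b$ newest elements in a \emph{buffer}, and $R$ further elements whose ages form a set $A\subseteq I$. Each is kept with its index and timestamp. Initially $A\sim\CP(R)$ and all entries are blank. An element that expires is replaced by a blank with the same index.

When an element arrives, we do the following.
\begin{enumerate}
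\item Go through $A$ from oldest to youngest. Evict the entry of age $j$ with probability $1-w_{j+1}/w_j$, and stop at the first eviction.
\item If there was an eviction, move the oldest entry of the buffer to the free slot. Otherwise discard that entry.
\item Put the new element into the buffer. All earlier ages increase by one.
\end{enumerate}

\begin{lemma}\label{lm:stat}
After every arrival, $A$ has law $\CP(R)$.
\end{lemma}

\subsection{Sample generation}

We use the algorithms of \cite[Theorem 4.6 and Section 5]{BOZ}, which maintain a $k$-sample of either kind in $O(k\log(2+m))$ words in the worst case. We run them on indexes, so they store no elements. A small change reduces their memory.

\begin{lemma}\label{lm:index}
The indexes of a $k$-sample of either kind can be maintained in $O(k\log(2+m/k))$ words in the worst case. The same bound holds for $k$ independent single samples, each of which may ignore a prescribed number $c<k$ of the newest elements.
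\end{lemma}

Let $\mu_1,\dots,\mu_k$ be laws of a random set $S$ of ages. Write $\mu_a^j$ for the law of $S\cap[1,j-1]$ under $\mu_a$. Write $\In_a^j$ and $\Out_a^j$ for this law conditioned on $j\in S$ and on $j\notin S$. We call the family \emph{adequate up to $n$} if, for all $j\le n$ and $1\le a\le k$,
\begin{enumerate}
\item[(A1)] $\mu_a(j\in S)\ge p_j(a)$;
\item[(A2)] $\In_a^j\preceq\Out_a^j$, whenever the latter is defined;
\item[(A3)] $\mu_{a'}^j\preceq\In_a^j$ for $1\le a'<a$.
\end{enumerate}

\begin{lemma}\label{lm:scan}
Let $\mu_1,\dots,\mu_k$ be known laws, adequate up to $n\ge m$. Suppose that $S\sim\mu_k$ and that the active elements of $S$ are stored. Given the indexes of a $k$-sample independent of $S$, we can output a $k$-sample of the same kind from the stored elements, without knowing $m$.
\end{lemma}

For our stored set, only the inclusion probabilities have to be checked.

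\begin{lemma}\label{lm:adequate}
Let $k\le R<|I|$, and let $\mu_a$ be the law of $[1,b]\cup A$ for $A\sim\CP(R-k+a)$. This family is adequate up to $n$ provided that
\begin{equation}\label{eq:need}
\pi_j(R-k+a)\ge p_j(a)\qquad\text{for all } b<j\le n,\ 1\le a\le k.
\end{equation}
\end{lemma}

\begin{lemma}\label{lm:weights}
Suppose that $k=1$ and $n\ge2$, or that $n\ge16k$. Put $R=\lceil M\rceil-b$. There are $n'\ge n$ and non-increasing positive weights on $I=[b+1,n']$ such that $k\le R<|I|$ and \eqref{eq:need} holds.
\end{lemma}

The weights depend only on $n$, $k$ and the kind of sample, so they are constants of the algorithm.

\subsection{Main results}

\begin{theorem}\label{th:exact}
If $k=1$ or $n\ge16k$, then $\opt(n,k)=\lceil M\rceil$, both with and without replacement. The optimum is attained with $O(k\log(2+n/k))$ auxiliary words.
\end{theorem}
\begin{proof}
The case $n=1$ is trivial. Otherwise maintain the set of Section~\ref{sec:set} with the parameters of Lemma~\ref{lm:weights}, and independently run the index sampler of Lemma~\ref{lm:index}. At most $b+R=\lceil M\rceil$ elements are stored. By Lemmas~\ref{lm:stat} and~\ref{lm:adequate}, the stored ages have the law $\mu_k$ of an adequate family. Lemma~\ref{lm:scan} produces the sample. The lower bound is Lemma~\ref{lm:lower} below.
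\end{proof}

One more slot allows explicit weights and a wider range.

\begin{theorem}\label{th:explicit}
For sampling without replacement and all $n>k$,
\[
\max\{\lceil M\rceil,\min(n,2k)\}\ \le\ \opt(n,k)\ \le\ \min\Bigl\{n,\ 2k+1+\Bigl\lceil\frac{n-k}6\Bigr\rceil\Bigr\}.
\]
If $n\ge7k$, then $\opt(n,k)\le\lceil M\rceil+1$. These upper bounds are attained either by storing the whole window, or by the rule of Section~\ref{sec:set} with $n'=n$ and eviction probability $1/(j-k+1)$ at age $j<n$.
\end{theorem}
\begin{proof}
The lower bound is Lemma~\ref{lm:lower}. Put $L=n-k$ and $w_j=k/(j-k)$, which gives the stated eviction probabilities. Define
\[
g(x)=\sum_{i=1}^L\frac{x}{i+x},\qquad R=1+\Bigl\lceil\max_{1\le a\le k}\bigl(g(a)+k-a\bigr)\Bigr\rceil\ge k .
\]
We show that $k+R$ elements suffice. If $R\ge L$, store the whole window. Otherwise fix $a$ and put $u=R-k+a$ and $x=k\lambda_u$. Summing the left inequality of \eqref{eq:rec} over $I$ gives $u-1\le g(x)$. Also $g(a)\le u-1$ by the choice of $R$, so $x\ge a$. The right inequality of \eqref{eq:rec} now gives $\pi_j(u)\ge a/(j-k+a)\ge a/j$. This is \eqref{eq:need}, and we conclude as in Theorem~\ref{th:exact}.

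It remains to bound $R$. Since $\ln(1+y)\le1+y/6$ for $y\ge0$, we have $g(a)\le a\ln(1+L/a)\le a+L/6$. Hence $R\le k+1+\lceil L/6\rceil$. If $n\ge7k$, then
\[
g(k)-g(k-1)=\sum_{j=k+1}^n\frac{j-k}{j(j-1)}\ge\ln\frac nk-1+\frac kn>1 .
\]
As $g$ is concave, the maximum defining $R$ is then attained at $a=k$, where $g(k)=M-k$.
\end{proof}

For $2k<n<7k$ the two bounds differ by less than $0.3k+3$. Indeed, $M\ge k(1+\ln c)-1$ with $c=n/k$, and $2+(c-1)/6-\max(2,1+\ln c)<0.3$ on $[2,7]$.

\begin{lemma}\label{lm:lower}
Let $B=\lceil M\rceil$ with replacement, and $B=\max\{\lceil M\rceil,\min(n,2k)\}$ without replacement. Then $\opt(n,k)\ge B$. Moreover, if the elements are $\ell$-bit strings that are output with their indexes, every algorithm needs $B\ell-O_{n,k}(1)$ bits, however it encodes them.
\end{lemma}

At $n=2k$ we have $M\le(1+\ln2)k$ without replacement. So the formula of Theorem~\ref{th:exact} fails there for every $k\ge4$.

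\section{Algorithm for Timestamp-Based Windows of Unbounded Size}\label{sec:free}

We run the bounded single-sample structure at a sequence of widening scales. We first describe one sample. The parameter $k$ only sets the smallest scale.

Put $L_0=k$ and $L_{i+1}=2^{i+1}L_i$, so that $L_i=k2^{i(i+1)/2}$. Cut the stream, from its start, into \emph{level-$i$ blocks} of $L_i$ elements. Number the completed blocks of each level $1,2,\dots$, beginning with the most recent. The \emph{representative} of a level-$0$ block is a uniform element of it. The representative of a level-$(i+1)$ block is that of a uniformly chosen level-$i$ sub-block. All these choices are independent and are made by reservoir sampling \cite{Vitter}.

We keep the $2k$ newest elements. In addition, level $i$ keeps:
\begin{enumerate}
\item[(a)] the reservoir candidate of its unfinished block;
\item[(b)] the representative of its block number $1$;
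\item[(c)] an independent copy of the stored set of Theorem~\ref{th:exact}, for one sample and window bound $2^{i+2}$. It is fed the representative of a block when that block receives number $2$.
\end{enumerate}
Thus the representative of block number $q+1$ is in (c) with probability at least $1/q$, for $1\le q\le2^{i+2}$.

Level $i$ also keeps the timestamps of the last elements of its blocks $1$ and $2$. When the last element of block $2$ expires, everything in (c) has expired, and we erase (c). When it is next needed, we restart it from its stationary law with blank entries. These moments depend only on the stream, so erasing does not change the law of the active entries.

\begin{lemma}\label{lm:levels}
At every moment, the active elements of some random set $S$ are stored, where the law of $S$ is known and is adequate up to $m$ for a single sample.
\end{lemma}

\begin{theorem}\label{th:free}
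A $k$-sample, with or without replacement, can be maintained with no bound on the window size. Whenever $m\ge k$ elements are active, the algorithm stores at most
\[
k\ln(m/k)+O\bigl(k+k\sqrt{\ln(m/k)}\bigr)
\]
elements and $O(k\log(2+m/k))$ auxiliary words, in the worst case.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lm:levels} and~\ref{lm:scan}, the structure above and an index sampler give one uniform sample. For replacement, run $k$ independent copies. Without replacement, delay the input of copy $c$ by $c$ arrivals, for $0\le c<k$. By \cite[Lemmas 5.2 and 5.3]{BOZ}, a form of Floyd's algorithm \cite{Floyd}, these $k$ samples and the $k$ newest elements yield a $k$-sample without replacement. All copies share one buffer of $3k$ elements, which also answers queries when $m<k$.

Consider one copy. Let $d$ be the least level whose block number $2$ is absent or has entirely expired. If $d\ge1$, some active element has age greater than $L_{d-1}$. In all cases $\binom d2\ln2\le\ln(m/k)$, so $d=O(1+\sqrt{\ln(m/k)})$. The structures (c) of levels $i\ge d$ are erased or unused. The others hold at most
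\[
\sum_{i<d}\lceil H_{2^{i+2}}\rceil=\binom d2\ln2+O(d)\le\ln(m/k)+O(d)
\]
elements. Items (a) and (b) of levels up to $d$ add at most $2d+2$.

Above level $d$, items (a) and (b) are representatives of completed level-$d$ blocks. Each has therefore expired or equals item (b) of level $d$. Likewise, each block-end timestamp kept there has expired or is that of block $1$ of level $d$. So these levels need only a constant number of flags each. After $N$ arrivals there are $O(\sqrt{\log N})$ levels in use, and the flags fit in $O(1)$ words. Multiplying by $k$ and adding the index samplers of Lemma~\ref{lm:index} gives both bounds.
\end{proof}

By Lemma~\ref{lm:lower}, the term $k\ln(m/k)$ cannot be improved by any constant factor.

\section{Applications}\label{sec:app}

Tangwongsan and Tirthapura \cite{TT} consider a window of the last $m$ elements, where $m\le n$ is chosen at query time. Their structure stores $O(k+k\log(n/k))$ elements in expectation. Our stored set does not depend on timestamps, so it serves this model too.

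\begin{corollary}
If $k=1$ or $n\ge16k$, then exactly $\lceil M\rceil$ stored elements are necessary and sufficient, in the worst case, to return a $k$-sample of the last $m$ elements for any requested $m\le n$.
\end{corollary}
\begin{proof}
Use the stored set of Theorem~\ref{th:exact} and Lemma~\ref{lm:scan}. Since $m$ is given, the index sample can be drawn directly. Conversely, the request $m=j$ forces age $j$ to be stored with probability at least $p_j$.
\end{proof}

\appendix
\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lm:cp}]
Generate both sets by deciding the indexes one at a time. Suppose that $v$ more members are needed and that $i$ is next. The odds of including $i$ are $w_ie_{v-1}/e_v$, where the polynomials are taken over the undecided indexes other than $i$. By Newton's inequalities, these odds are non-decreasing in $v$. Use the same uniform random number for both decisions. The numbers of members still needed always differ by $0$ or $1$, and the smaller set takes $i$ only if the larger does. This proves the domination.

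Let $E$ be the polynomial $e_{u-1}$ over $I\setminus\{i\}$. Then $\pi_i(u)=w_iE/e_u$ and $1-\pi_i(u-1)=E/e_{u-1}$, which gives the identity. Combining it with $\pi_i(u-1)\le\pi_i(u)$ gives both inequalities.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:stat}]
Assume that $A\sim\CP(R)$, and multiply all probabilities by $e_R$. Write $T+1=\{t+1:t\in T\}$. An entry of age $n'$ is always evicted, so the new set $A^*$ is an $R$-subset of $I$.

If $b+1\notin A^*$, there was no eviction and $A^*=A+1$. This has weight $w(A)\prod_{j\in A}w_{j+1}/w_j=w(A^*)$.

Otherwise $A^*=\{b+1\}\cup(T+1)$ with $|T|=R-1$. It arises from $A=T\cup\{i\}$, for some $i\in I\setminus T$, when all older entries survive and $i$ is evicted. This event has weight
\[
(w_i-w_{i+1})\prod_{t\in T,\,t<i}w_t\prod_{t\in T,\,t>i}w_{t+1}=F(i)-F(i+1),
\]
where
\[
F(i)=w_i\prod_{t\in T,\,t<i}w_t\prod_{t\in T,\,t\ge i}w_{t+1}.
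\]
For $i\in T$ we have $F(i)=F(i+1)$. The sum over $i\in I\setminus T$ therefore telescopes to $F(b+1)-F(n'+1)=w(A^*)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:index}]
Both algorithms of \cite{BOZ} consist of $k$ independent single samplers, delayed by fewer than $k$ arrivals. Each keeps one boundary bucket and a $\zeta$-decomposition of an active suffix. It uses $O(1)$ words per bucket, including independent uniform samples of the bucket.

By the definition of that decomposition, each of its buckets covers more than a quarter of the suffix that begins with it. So $O(\log(2+m/k))$ buckets have size at least $k$, and the smaller ones lie among the $5k$ newest elements. Keep the timestamps of the newest $O(k)$ elements once, for all samplers, and omit the small buckets. Their endpoints can be recomputed. Draw their samples afresh when they are needed for a query, a merge, or a new boundary bucket. At each moment, the bucket samples are still independent and uniform.
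\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:scan}]
A $k$-sample can be generated by visiting $j=m,m-1,\dots,1$. With $a$ draws remaining, select $j$ with probability $p_j(a)$ and give it multiplicity $c$. Without replacement $c=1$. With replacement $c$ is binomial with parameters $a$ and $1/j$, conditioned on $c\ge1$, and the output is put in random order at the end. We simulate this process.

\emph{Known $m$.} Start with $a=k$ and a working copy $V=S\cap[1,m]$. At step $j$, put $p=p_j(a)$ and $\pi=\mu_a(j\in S)$. By (A1), $p\le\pi$.
\begin{enumerate}
\item If $j\in V$, select it with probability $p/\pi$. In any case, remove $j$ from $V$.
\item If $j$ was selected, draw its multiplicity $c$. Stop if $c=a$. Otherwise thin $V$ from $\In_a^j$ to $\mu_{a-c}^j$, which (A3) allows, and replace $a$ by $a-c$.
\item If $j$ was not selected, toss a coin of bias $p$. On heads, thin $V$ from $\nu$ to $\In_a^j$, where
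\[
\nu=\frac{\mu_a^j-p\,\In_a^j}{1-p}=\frac{(\pi-p)\,\In_a^j+(1-\pi)\,\Out_a^j}{1-p}.
\]
This is possible because $\In_a^j\preceq\nu$ by (A2).
\end{enumerate}
We claim that before step $j$, conditionally on the output so far, $V$ has the law of $S\cap[1,j]$ under $\mu_a$. This holds for $j=m$. If it holds for $j$, then $j$ is selected with conditional probability exactly $p$. Given selection, $V$ has law $\In_a^j$ after item 1, and item 2 restores the claim. Given no selection, $V$ has law $\nu$ after item 1. Item 3 turns this into $p\,\In_a^j+(1-p)\nu=\mu_a^j$. The claim follows, and the output has the required distribution. Only active members of $S$ are selected.

\emph{Unknown $m$.} The steps do not refer to $m$. Call step $j$ \emph{idle} if $j\notin V$ and its coin shows tails; such a step changes nothing. Toss independent coins $\xi_j$ of bias $p_j$, for $j\le m$, in advance. Use them in item 3 up to and including the first non-idle step, and use fresh coins afterwards. This is valid because $a=k$ until that step.

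Let $z$ be the largest $j\le m$ for which $\xi_j$ is heads, and let $y=\max(S\cap[1,m])$. Both exist, since $p_1=1$. The first non-idle step is $j_0=\max(y,z)$, and $\xi_{j_0}$ is heads exactly when $z=j_0$. So the scan depends on $m$ and on these coins only through $S\cap[1,m]$ and $z$. We read $S\cap[1,m]$ from the stored timestamps. Finally,
\[
\Pr(z=j)=p_j\prod_{i=j+1}^m(1-p_i).
\]
By the first paragraph, this is the law of the largest age in a $k$-sample. We take $z$ from the given index sample and start the scan at $j_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:adequate}]
For $j\le b$ all conditions are trivial. Let $b<j\le n$ and $u=R-k+a$. Condition (A1) is \eqref{eq:need}. Condition (A2) follows from $\CP'(u-1)\preceq\CP'(u)$ by restriction to ages below $j$. For $a'<a$, put $v=R-k+a'\le u-1$. Under $\mu_{a'}$, the set $A\setminus\{j\}$ has a mixture of the laws $\CP'(v)$ and $\CP'(v-1)$. Both are dominated by $\CP'(u-1)$, which gives (A3).
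\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:weights}]
\emph{The weights.} Let $n'$ be least with $\sum_{j=b+1}^{n'}p_j\ge R$. Then $n'\ge n$. Put $x_j=p_j$ for $b<j<n'$, and choose $x_{n'}\in(0,p_{n'}]$ so that $\sum_{j\in I}x_j=R$. The $x_j$ are non-increasing and lie in $(0,1)$, so $R<|I|$. Also $x_j=p_j$ for all $j\le n$, because $n'=n$ only if $M$ is an integer.

Every vector in $(0,1)^I$ with integer sum $R$ is the vector of inclusion probabilities of $\CP(R)$ for some positive weights \cite{CDL}. Choose weights with $\pi_j(R)=x_j$. The difference $\pi_i(R)-\pi_j(R)$ equals $w_i-w_j$ times a positive number, namely $e_{R-1}$ over $I\setminus\{i,j\}$ divided by $e_R$. So the weights are non-increasing. This finishes the case $k=1$.

\emph{The old ages.} Let $k\ge2$ and $n\ge16k$, and put $J=[3k,n']$. For both kinds of sample and $3k\le i\le n$, we have $p_i\ge k/i-k^2/(2i^2)$. Hence
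\begin{equation}\label{eq:mass}
\sum_{i\in J}x_i\ge k\int_3^{16}\Bigl(\frac1y-\frac1{2y^2}\Bigr)dy=k\Bigl(\ln\frac{16}3-\frac{13}{96}\Bigr)>\frac{3k}2 .
\end{equation}
In particular $R\ge k$. Also $x_i\le k/i\le1/3$ on $J$.

\emph{Removing one slot.} Fix $b<j\le n$ and $2\le a\le k$. Put $u=R-k+a$ and $r=\lambda'_u/\lambda'_{u-1}$. We show that
\begin{equation}\label{eq:ratio}
r\le\frac a{a-1}.
\end{equation}
For $i\ne j$, the number $x_i$ is a weighted average of $\pi'_i(R)$ and $\pi'_i(R-1)$. Lemma~\ref{lm:cp} thus gives $\pi'_i(u-1)\le\pi'_i(R-1)\le x_i$. This has two consequences. First, by \eqref{eq:mass},
\[
\Lambda:=\sum_{i\in J\setminus\{j\}}\pi'_i(u-1)\ \ge\ u-1-\sum_{i\in I\setminus J}x_i\ \ge\ a-1+\frac k2 .
\]
Second, for $i\in J\setminus\{j\}$ we have $\pi_i'(u-1)\le1/3$, so $\lambda'_{u-1}w_i\le1/2$ by \eqref{eq:rec}.

The identity in \eqref{eq:rec}, at sizes $u-1$ and $u$, gives
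\[
\pi'_i(u-1)-\frac{\pi'_i(u)}r=\lambda'_{u-1}w_i\bigl(\pi'_i(u-1)-\pi'_i(u-2)\bigr).
\]
When the size increases by one, the increments of the inclusion probabilities are nonnegative and sum to $1$. Summing over $J\setminus\{j\}$ therefore yields $\Lambda-(\Lambda+1)/r\le1/2$. Hence
\[
r\le1+\frac{3/2}{\Lambda-1/2}.
\]
Since $\Lambda-1/2\ge a-1+(k-1)/2\ge\frac32(a-1)$, this proves \eqref{eq:ratio}.

\emph{Conclusion.} Multiply the inequalities \eqref{eq:ratio} for $a+1,\dots,k$ and use \eqref{eq:odds}. For every $1\le a\le k$ we get
\[
\frac{\pi_j(R-k+a)}{1-\pi_j(R-k+a)}\ \ge\ \frac ak\cdot\frac{p_j(k)}{1-p_j(k)}\ \ge\ \frac{p_j(a)}{1-p_j(a)} .
\]
For the last step, the odds of $p_j(a)$ are $a/(j-a)$ or $(1-1/j)^{-a}-1$. Both are convex in $a\in[0,k]$ and vanish at $0$. This proves \eqref{eq:need}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:lower}]
Present one element at each of the times $1,\dots,n$, and nothing afterwards. At time $t_0+n-j\ge n$ the window consists of the $j$ newest elements. Let $X_j$ be the output then, and let $U$ be the set of elements occurring in $X_1,\dots,X_n$. All of $U$ is stored at time $n$.

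Age $j$ occurs in $X_j$ with probability $p_j$, so $\mathbb E|U|\ge M$. As $|U|\le n$, the event $|U|\ge\lceil M\rceil$ has probability at least $(M-\lceil M\rceil+1)/n>0$. Without replacement, put $h=\min(n,k)$. Then $X_h$ consists of the $h$ newest elements, and with probability $1/\binom nh$ the set $X_n$ consists of the $h$ oldest. In that case $|U|\ge\min(n,2k)$. Thus $\Pr(|U|\ge B)\ge\delta$ for some $\delta=\delta(n,k)>0$.

For the second statement, let the elements be independent uniform $\ell$-bit strings, and let the memory have $s$ bits. Fix all coins used after the last update. Each memory state then determines all outputs. A state whose outputs name at least $B$ distinct indexes is consistent with the input with probability at most $2^{-B\ell}$. A union bound over states, averaged over the fixed coins, gives $\delta\le2^{s-B\ell}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:levels}]
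Let $Z_i$ be the set of elements whose level-$i$ block has number at least $2$, but whose level-$(i+1)$ block is unfinished or has number $1$. The sets $Z_i$ are disjoint, and each is a union of level-$i$ blocks. Elements in no $Z_i$ have age below $2k$. Let $S$ consist of these elements together with, for each $i$, the members of $Z_i$ held by structure (c) of level $i$. In defining the law of $S$ we ignore erasures, since they do not affect its active part.

An element of $Z_i$ has age $j<2L_{i+1}$. If its level-$i$ block has number $q+1$, then $j>qL_i$, so $q<2^{i+2}$. It therefore belongs to $S$ with probability at least $1/(qL_i)\ge1/j$. This is (A1). Condition (A3) is empty for a single sample.

For (A2), let $j$ lie in the level-$i$ block $Q\subseteq Z_i$. Representatives of disjoint blocks are independent of each other and of the block numbers retained by the structures (c). So conditioning on whether $j\in S$ affects only $S\cap Z_i$.

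Given $j\in S$, the block $Q$ is retained and contributes nothing except $j$. Given $j\notin S$, there are two cases. If $Q$ is retained with another representative, the other retained blocks have the same law as they have given $j\in S$. If $Q$ is not retained, their law dominates that one, by Lemma~\ref{lm:cp}. Using the same representatives for the other blocks on both sides gives the coupling required by (A2).
\end{proof}

\begin{thebibliography}{99}
\footnotesize
\bibitem{AL} A. Ayyer, S. Linusson, ``Reverse juggling processes'', arXiv:1706.03956.
\bibitem{BDM} B. Babcock, M. Datar, R. Motwani, ``Sampling from a moving window over streaming data'', \emph{SODA}, pp.~633--634, 2002.
\bibitem{Floyd} J. Bentley, R. Floyd, ``Programming pearls: a sample of brilliance'', \emph{Communications of the ACM} 30(9), 1987.
\bibitem{Blank} L. Blank, S. Cabello, M. Hajiaghayi, R. Krauthgamer, S. Mahabadi, A. Nusser, J. M. Phillips, J. Sauer, ``The expiration streaming model: diameter, $k$-center, counting, sampling, and friends'', arXiv:2509.07587.
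\bibitem{BOZ} V. Braverman, R. Ostrovsky, C. Zaniolo, ``Succinct sampling on streams'', arXiv:cs/0702151. Published as ``Optimal sampling from sliding windows'', \emph{PODS}, pp.~147--156, 2009. Statement numbers refer to the arXiv paper.
\bibitem{CDL} X.-H. Chen, A. P. Dempster, J. S. Liu, ``Weighted finite population sampling to maximize entropy'', \emph{Biometrika} 81, pp.~457--469, 1994.
\bibitem{Efron} B. Efron, ``Increasing properties of P\'olya frequency functions'', \emph{Annals of Mathematical Statistics} 36, 1965.
\bibitem{GL} R. Gemulla, W. Lehner, ``Sampling time-based sliding windows in bounded space'', \emph{SIGMOD}, pp.~379--392, 2008.
\bibitem{Hajek} J. H\'ajek, ``Asymptotic theory of rejective sampling with varying probabilities from a finite population'', \emph{Annals of Mathematical Statistics} 35, 1964.
\bibitem{HQT} X. Hu, M. Qiao, Y. Tao, ``External memory stream sampling'', \emph{PODS}, 2015.
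\bibitem{Knutson} A. Knutson, ``Randomly juggling backwards'', arXiv:1601.06391.
\bibitem{TT} K. Tangwongsan, S. Tirthapura, ``Parallel streaming random sampling'', arXiv:1906.04120.
\bibitem{THQ} Y. Tao, X. Hu, M. Qiao, ``Stream sampling over windows with worst-case optimality and $\ell$-overlap independence'', \emph{The VLDB Journal}, 2017.
\bibitem{Vitter} J. S. Vitter, ``Random sampling with a reservoir'', \emph{ACM Transactions on Mathematical Software} 11(1), pp.~37--57, 1985.
\end{thebibliography}
\end{document}
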